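\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}\newcommand{\dn}{{\downarrow}}
\newcommand{\nC}{\mathsf C}\newcommand{\nI}{\mathsf I}
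\newcommand{\nO}{\mathsf O}\newcommand{\nK}{\mathsf K}

\title{\textbf{Products of many infinite sets in amenable groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countably infinite amenable group with only finitely many irreducible unitary representations of each finite dimension. We show that for every $A\subset G$ of positive upper Banach density there are infinite sets $B_1,B_2,\ldots$ with $B_1\cdots B_k\subset A$ for all $k$. This applies to all infinite finitely generated amenable torsion groups and to all countably infinite simple amenable groups.
\end{abstract}

\section{Introduction}

Moreira, Richter and Robertson proved Erd\H{o}s's conjecture that a set of integers with positive density contains the sum of two infinite sets. Their theorem holds in every countably infinite amenable group, with a product $BC$ in place of the sum \cite[Theorem 1.3]{MRR}. The case of more factors was raised by Kra, Moreira, Richter and Robertson.

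\begin{question}[{\cite[Question 5.19]{survey}}]\label{q}
For which countable amenable groups does every set of positive density contain a product $BCD$ of three infinite sets?
\end{question}

In the integers any number of summands can be found \cite{KMRR1}. This also follows from the density finite sums theorem \cite{KMRR3}, which extends the solution of Erd\H{o}s's $B+B+t$ conjecture \cite{KMRR2}. Hern\'andez, Kousek and Radi\'c \cite{HKR} found one sequence of infinite sets with $B_1+\cdots+B_k\subset A$ for all $k$. Recently Li and Su \cite{LS} obtained $k$ summands in every countably infinite abelian group; see also \cite{AJS}. In non-abelian groups, the results of \cite{BF,BCRZ,CM} give infinite patterns in which the position of a factor in a product is tied to the time at which it is chosen. A product of infinite sets allows no such restriction, and we know of no published result giving three factors in a group that is not virtually abelian.

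We obtain any number of factors in a large class of non-abelian groups. A sequence $(\Phi_N)$ of finite subsets of $G$ is a \emph{two-sided F\o lner sequence} if $|g\Phi_Nh\,\triangle\,\Phi_N|/|\Phi_N|\to0$ for all $g,h\in G$. As in \cite{MRR}, we measure density along such sequences: $A\subset G$ has \emph{positive upper Banach density} if $\limsup_N|A\cap\Phi_N|/|\Phi_N|>0$ for one of them. Call $G$ \emph{rigid} if, up to equivalence, it has only finitely many irreducible unitary representations of each finite dimension. It is \emph{minimally almost periodic} if all its finite dimensional unitary representations are trivial.

\begin{theorem}\label{main}
Let $G$ be a countably infinite amenable group and let $A\subset G$ have positive upper Banach density.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is rigid, there are infinite sets $B_1,B_2,\ldots\subset G$ such that
\[B_1B_2\cdots B_k\subset A\qquad\text{for every }k.\]
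\item If $G$ is minimally almost periodic, the sets can be chosen so that
\[B_{i_1}B_{i_2}\cdots B_{i_k}\subset A\qquad\text{whenever }k\ge1\text{ and }i_1<\cdots<i_k.\]
\end{enumerate}
\end{theorem}

With single elements in place of the infinite sets, part (ii) is a theorem of Bergelson and Furstenberg \cite[Theorem 2.4]{BF}. As there, the conclusion characterizes minimal almost periodicity. If $\rho$ is a non-trivial finite dimensional unitary representation and $\varepsilon$ is small, then $A=\{g:\|\rho(g)-1\|>\varepsilon\}$ has positive density, while by compactness every sequence $(b_i)$ has a block $b_{i+1}\cdots b_j$ outside $A$.

\begin{corollary}
The conclusion of (i) holds in every infinite finitely generated amenable group in which no subgroup of finite index maps onto $\mathbb Z$. The conclusion of (ii) holds in every countably infinite simple amenable group.
\end{corollary}

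\begin{proof}
By the Tits alternative \cite{Tits}, an amenable subgroup of $U(d)$ is virtually solvable. The identity component of its closure is then a torus, so the subgroup is virtually abelian. Hence infinite simple amenable groups are minimally almost periodic. In the first case, subgroups of finite index have finite abelianization, so every homomorphism $G\to U(d)$ has finite image. By Jordan's theorem it is trivial on $[H,H]$ for some subgroup $H$ whose index is bounded in terms of $d$. There are finitely many such $H$, and each $[H,H]$ has finite index. Thus $G$ is rigid.
\end{proof}

Examples include Grigorchuk's group \cite{Gri} and the simple groups of Juschenko and Monod \cite{JM}.

The proof has some parallels with that of \cite{KMRR2}. There, an infinite sumset is extracted one element at a time from a configuration, configurations are supplied by a measure built from relatively independent joinings, and density points are used to control supports. Here the measure has to couple the $k!$ iterated means of $1_A(b_1\cdots b_k)$, one for each order in which the factors can tend to infinity. In a non-abelian group these limits can have different structures, and we do not try to describe them. Instead we show that positivity survives when one variable is replaced by a product of two. Section~\ref{s2} states this splitting theorem and deduces Theorem~\ref{main} from it. Section~\ref{s3} proves it, after an outline in Section~\ref{outline}.

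Our argument does not reach every amenable group. For instance, it says nothing about the lamplighter group. We expect the hypothesis in (i) to be unnecessary.

\begin{conjecture}
The conclusion of Theorem~\ref{main}(i) holds in every countably infinite amenable group.
\end{conjecture}

\section{Reduction to a statement about measures}\label{s2}

Fix $G$ and $A$ as in Theorem~\ref{main}. An ultralimit of F\o lner averages gives a mean $m$ on $G$ that is invariant under left and right translation and has $m(A)>0$. Finite sets have mean zero. We write $m_b$ for the mean in the variable $b$, and we omit braces around singletons.

\subsection{Graded families}

An \emph{algebra} is the real space $L^\infty$ of a probability space, which need not be standard. Subalgebras correspond to sub-$\sigma$-algebras, $\A\vee\B$ is the subalgebra generated by $\A$ and $\B$, and an \emph{embedding} is a unital homomorphism preserving integrals. We say $\A$ is \emph{independent of $\B$ over $\C$} if $\E(F|\B\vee\C)=\E(F|\C)$ for all $F\in\A$. Two algebras containing copies of $\C$ have a \emph{relative product} over $\C$, defined by $\int FH=\int\E(F|\C)\E(H|\C)$.

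Let $P$ be a finite partially ordered set, whose elements we call \emph{nodes}. A \emph{lower set} is a downward closed subset, and $\dn p=\{q:q\le p\}$. For an increasing family $(\A_p)_{p\in P}$ of subalgebras and a lower set $\alpha$, put $\A_\alpha=\bigvee_{p\in\alpha}\A_p$. Also put $\A_{<p}=\bigvee_{q<p}\A_q$. The empty join is $\R$.

\begin{definition}
The family $(\A_p)$ is \emph{graded} if $\A_\alpha$ is independent of $\A_\beta$ over $\A_{\alpha\cap\beta}$ for all lower sets $\alpha,\beta$.
\end{definition}

We use the following elementary facts.
\begin{enumerate}[label=(G\arabic*)]
\item Enumerate $P$ compatibly with its order. The family is graded if and only if each $\A_p$ is independent, over $\A_{<p}$, of the join of the earlier algebras.

For the converse direction, let $p$ be the last node and suppose $p\in\alpha$. If $H\in\A_{\beta\setminus p}$ then $\E(H|\A_\alpha)=\E(H|\A_{\alpha\setminus p})$, which lies in $\A_{\alpha\cap\beta}$ by induction. If $p\in\beta$, factors from $\A_p$ pass through the conditional expectation.
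\item By (G1), a graded family is built by successive relative products. Its joint distribution is therefore determined by the algebras $\A_p$ and the inclusions among them. Also, the relative product of two graded families over a common lower set is graded.
\item If $\rho\colon P\to P'$ preserves order, then $p'\mapsto\A_{\rho^{-1}(\dn p')}$ is graded.
\end{enumerate}

An increasing family $\B_p\subset\A_p$ is \emph{closed} in the graded family $(\A_p)$ if $\E(F|\A_{<p})\in\B_{<p}$ for all $p$ and all $F\in\B_p$. By (G1), this says that the two together form a graded family over $P\times\{0,1\}$, which we call the \emph{doubled family}. Being closed is transitive. By martingale convergence, being graded and being closed pass to joins of increasing chains.

\begin{lemma}\label{cut}
Let $(\A_p)$ be graded and let $\alpha,\beta_1,\dots,\beta_n$ be lower sets. If $F\in\A_\alpha$ and $H_j\in\A_{\beta_j}$ with $|H_j|\le1$, then
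\[\Big|\int FH_1\cdots H_n\Big|\le\sup\Big\{\Big|\int FL_1\cdots L_n\Big|:L_j\in\A_{\alpha\cap\beta_j},\ |L_j|\le1\Big\}.\]
\end{lemma}

\begin{proof}
We remove the nodes outside $\alpha$ one at a time. Let $p$ be maximal in $\bigcup_j\beta_j\setminus\alpha$. By approximation we may assume that each $H_j$ with $p\in\beta_j$ has the form $\sum_l1_{D_l}H_{j,l}$, where $(D_l)$ is one finite partition from $\A_p$, and $H_{j,l}\in\A_{\beta_j\setminus p}$ is bounded by $1$. Let $c_l=\E(1_{D_l}|\A_{<p})$. For $\zeta\in[0,1)$, the sets
\[D_l^\zeta=\{c_1+\cdots+c_{l-1}\le\zeta<c_1+\cdots+c_l\}\]
form a partition from $\A_{<p}$. Since the family is graded, our integral is the average over $\zeta$ of the integrals obtained by replacing $D_l$ with $D_l^\zeta$. In those, the $j$-th function lies in $\A_{\beta_j\setminus p}$ and is bounded by $1$.
\end{proof}

Given an algebra $\A$, the bounded maps $F\colon G\to\A$ carry the positive functional $m_b\int F(b)$. Let $\A^*$ be the algebra they generate, that is, $L^\infty$ of the corresponding measure on their Gelfand spectrum. Every element of $\A^*$ bounded by $1$ is an $L^2$ limit of maps bounded by $1$. We identify $\A$ with the constant maps. Then $\E(F|\A)$ is the weak integral $m_bF(b)$. An embedding of $\A$ induces, pointwise, an embedding of $\A^*$.

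The next lemma is a version of the independence properties of ultraproducts found by Elek and Szegedy \cite{ES}.

\begin{lemma}\label{power}
Let $(\A_p)_{p\in P}$ be graded and let $\alpha,\beta_1,\dots,\beta_n$ be lower sets. Then $\A_\alpha^*$ is independent of $\A_P\vee\bigvee_j\A_{\beta_j}^*$ over $\B=\A_\alpha\vee\bigvee_j\A_{\alpha\cap\beta_j}^*$.
\end{lemma}

\begin{proof}
Let $F\in\A_\alpha^*$ be orthogonal to $\B$. We must show $\int FH\prod_jH_j=0$ for $H\in\A_P$ and maps $H_j\colon G\to\A_{\beta_j}$ bounded by $1$. We may replace $H$ by its conditional expectation on $\A_\alpha\vee\bigvee_j\A_{\beta_j}$. Approximating that by sums of products, and absorbing the factors into $F$ and the $H_j$, we may assume $H=1$. The case $n=0$ is now clear.

Choose a map $F'\colon G\to\A_\alpha$ with $\|F-F'\|_2<\varepsilon$. For each $b$, Lemma~\ref{cut} gives $L_j(b)\in\A_{\alpha\cap\beta_j}$, bounded by $1$, with
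\[\Big|\int F'(b)\prod_jH_j(b)\Big|\le\int F'(b)\prod_jL_j(b)+\varepsilon.\]
The mean of the right side is at most $2\varepsilon$, because $\prod_jL_j\in\B$. Thus $|\int F\prod_jH_j|\le3\varepsilon$.
\end{proof}

\subsection{Progressive families}

Let $I$ be a finite set of \emph{letters}. Let $Q_I$ consist of the subsets $S\subset I$ and the pairs $(i,S)$ with $i\in S\subset I$. Its order is generated by
\[S\setminus i\le(i,S)\le S,\qquad S'\le S,\qquad(i,S')\le(i,S)\qquad(S'\subset S).\]

\begin{definition}
A \emph{progressive family} on $I$ is a graded family $(\A_q)_{q\in Q_I}$ with $\A_\varnothing=\R$, together with isomorphisms $\iota_i\colon\A_{S\setminus i}^*\to\A_{(i,S)}$ that fix $\A_{S\setminus i}$ and agree with each other as $S$ varies. The algebras $\A_{(i,S)}$ are its \emph{cones}. The family is \emph{minimal} if each $\A_S$ is generated by the cones $\A_{(i,S)}$.
\end{definition}

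The name is borrowed from the progressive measures of \cite{KMRR3}, which play a similar role. Put $\partial_S=\bigvee_{i\in S}\A_{S\setminus i}$. Two instances of the grading will be used often.
\begin{enumerate}[label=(P\arabic*)]
\item $\A_S$ is independent of $\bigvee_{S'\not\supset S}\A_{S'}$ over $\partial_S$.
\item $\A_{(i,S)}$ is independent of $\partial_S\vee\bigvee_{j\ne i}\A_{(j,S)}$ over $\A_{S\setminus i}\vee\bigvee_{j\in S\setminus i}\iota_i\A^*_{S\setminus\{i,j\}}$.
\end{enumerate}
If $\B$ is closed in $\A$ on the nodes up to $S\setminus i$, then Lemma~\ref{power}, applied to the doubled family, gives
\begin{equation}\label{closed}
\E\Big(F\,\Big|\,\A_{S\setminus i}\vee\bigvee_{j\in S\setminus i}\A^*_{S\setminus\{i,j\}}\Big)\in\B_{S\setminus i}\vee\bigvee_{j\in S\setminus i}\B^*_{S\setminus\{i,j\}}\qquad\text{for }F\in\B^*_{S\setminus i}.
\end{equation}

\begin{lemma}\label{exist}
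(a) A progressive family defined only for $S$ in a downward closed collection of subsets of $I$ extends to all $S\subset I$.

(b) There is a minimal progressive family $\M$ on $I$. It is unique up to isomorphism, and every progressive family on $I$ contains it.
\end{lemma}

\begin{proof}
(a) Let $S$ be a minimal set not yet treated, and let $i\in S$. The algebras at the nodes below $(i,S)$ have copies inside $\A^*_{S\setminus i}$, namely the constants $\A_q$ for $q\le S\setminus i$ and the algebras $\A^*_{S'\setminus i}$ for $i\in S'\subsetneq S$. By Lemma~\ref{power} and (G1) these copies form a graded family. By (G2) they have the same joint distribution as the originals. We can therefore adjoin $\A^*_{S\setminus i}$ by a relative product over the algebra they generate. Do this for each $i\in S$, and let $\A_S$ be generated by the new cones.

(b) Existence follows from (a), starting from $S=\varnothing$, and uniqueness from (G2) by induction on $S$. In any progressive family, put recursively $\M_{(i,S)}=\iota_i\M^*_{S\setminus i}$ and $\M_S=\bigvee_i\M_{(i,S)}$. By \eqref{closed} and induction this subfamily is closed, and hence graded.
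\end{proof}

A \emph{word} on $S$ is a listing of $S$ without repetition. For bounded $F\colon G^S\to\R$ and a word $w$ on $S$, define $F^w\in\M_S$ recursively by
\[F^{iw'}=\iota_i\big(b\mapsto F(b,\cdot)^{w'}\big),\]
where $b$ is placed in the coordinate $i$, and $F^w=F$ for the empty word. The map $F\mapsto F^w$ is a homomorphism, and $\int F^w$ is the iterated mean of $F$ with the first letter of $w$ outermost.

A \emph{system} on $I$ is a collection $\bE$ of sets $E_S\subset G^S$, one for each non-empty $S\subset I$. Put
\[[\bE]=\prod_{S}\ \prod_{w\text{ on }S}(1_{E_S})^w,\]
and call $\bE$ \emph{feasible} if $\int[\bE]>0$. By Lemma~\ref{exist}(b), this can be tested in any progressive family.

\subsection{From measures to product sets}

Feasibility can be maintained while elements are chosen one at a time. This takes the place of the inductive selection in \cite[Section 2]{KMRR2}.

\begin{lemma}\label{freeze}
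Let $\bE$ be feasible and let $i\in I$. For $b\in G$, define $\bE^b$ by $E^b_S=E_S$ if $i\in S$, and
\[E_S^b=\{u\in E_S:(b,u)\in E_{S\cup i}\}\qquad\text{if }i\notin S.\]
Then $\bE^b$ is feasible for infinitely many $b\in E_{\{i\}}$.
\end{lemma}

\begin{proof}
Let $J(b)\in\M_{I\setminus i}$ be the product of $1_{E_{\{i\}}}(b)$ and all the functions $1_{E_{S\cup i}}(b,\cdot)^w$, where $w$ is a word on a non-empty $S\subset I\setminus i$. Then $[\bE]J(b)=1_{E_{\{i\}}}(b)[\bE^b]$ and $\iota_i(J)\ge[\bE]$. With $\psi=\E([\bE]\,|\,\M_{I\setminus i})$ we get
\[m_b\int[\bE]J(b)=m_b\int\psi J(b)=\int\psi\,\iota_i(J)\ge\int\psi\,[\bE]=\int\psi^2>0.\]
So the set of suitable $b$ is not finite.
\end{proof}

Our main technical result increases the number of letters.

\begin{theorem}[Splitting]\label{split}
Suppose $G$ is rigid. Let $\bE$ be a feasible system on $V\cup g$, and let $x,y$ be new letters. Define a system $\bE'$ on $V\cup\{x,y\}$ by setting, for $U\subset V$,
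\begin{gather*}
E'_U=E_U,\qquad E'_{U\cup x}=E_{U\cup g},\qquad E'_{U\cup y}=G^{U\cup y},\\
E'_{U\cup\{x,y\}}=\{(u,a,b):(u,ab)\in E_{U\cup g}\}.
\end{gather*}
Then $\bE'$ is feasible. If $G$ is minimally almost periodic, this remains true with $E'_{U\cup y}=E_{U\cup g}$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{split} implies Theorem~\ref{main}]
At each stage we have ordered letters $1<\cdots<j<g$, finite sets $B_1,\dots,B_j$, the set $B_g=\varnothing$, and a feasible system $\bE$. Call a non-empty set of letters \emph{admissible} if it is an initial segment; in case (ii), call every non-empty set admissible. We maintain the following property.
\begin{quote}
If $J$ is admissible, $S\subset J$, $(b_i)_{i\in S}\in E_S$, and $b_i\in B_i$ for $i\in J\setminus S$, then the ordered product $\prod_{i\in J}b_i$ lies in $A$.
\end{quote}
Here $S=\varnothing$ is allowed and imposes no condition. Begin with $j=0$ and $E_{\{g\}}=A$.

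Two moves preserve the property. First, for $i\le j$, Lemma~\ref{freeze} lets us add a new element $b$ to $B_i$ and replace $\bE$ by $\bE^b$. Second, we may apply Theorem~\ref{split}, rename $x$ as $j+1$ and $y$ as $g$, and put $B_{j+1}=\varnothing$. Perform the second move infinitely often, and the first infinitely often for each $i$. The resulting sets $B_i$ are infinite, and the case $S=\varnothing$ gives the required products.
\end{proof}

\section{Proof of the splitting theorem (Theorem~\ref{split})}\label{s3}

Throughout this section $G$ is rigid.

\subsection{Outline of the proof}\label{outline}

In a word where $y$ precedes $x$, the variable $y$ acts on $x$ by right translation, so a constraint on $xy$ is a translate of a constraint on $x$. There is one such translate for each position of $y$ among the other letters, and likewise with $x$ and $y$ exchanged. All of them have to hold at once with positive probability.

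If we could couple these translates so that they were equal, they would all hold on the event $[\bE]$. That diagonal coupling is in general singular. A density point argument (Lemma~\ref{removal}) nevertheless transfers positivity from it, provided the translates belong to a graded family and the diagonal has the correct distribution at each node separately. Most of the work lies in finding such a family.

There are two obstacles. A translate may depend on functions of fewer variables through a cocycle. We remove this dependence by passing to an extension (Sections~\ref{sated} and~\ref{translate}). Also, the images of $x$, $y$ and $xy$ in the Bohr compactification are pairwise independent but not independent. In Section~\ref{measure} rigidity confines this relation to one place.

\subsection{Using sated extensions}\label{sated}

A \emph{right family} is a progressive family on $V\cup g$ with $\A_U=\M_U$ for $U\subset V$, together with an action $T$ of $G$ by automorphisms that preserves every $\A_q$ and satisfies
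\begin{equation}\label{action}
T_h\iota_v(F)=\iota_v\big(b\mapsto T_hF(b)\big)\quad(v\in V),\qquad T_h\iota_g(F)=\iota_g\big(b\mapsto T_hF(bh)\big).
\end{equation}
These formulas extend an action through each relative product in the proof of Lemma~\ref{exist}. In particular $\M$ is a right family. In any right family, $T$ fixes $\M_V$ pointwise, and $T_h(F^w)$ is obtained by multiplying the coordinate $g$ of the argument of $F$ by $h$ on the right.

Write $\X_U=\A_{U\cup g}$ and let $\I_U$ be its subalgebra of invariant elements. By invariance of $m$, the weak integral $m_bT_bF$ equals $\E(F|\I_U)$. For non-empty $U$ put
\[\|F\|_U=\sup\Big\{\Big|\int F\prod_{v\in U}L_v\Big|:L_v\in\X_{U\setminus v},\ |L_v|\le1\Big\}.\]
The next result is modelled on the sated extensions of Austin \cite{Austin} and the magic extensions of Host \cite{Host}.

\begin{proposition}\label{satedprop}
There is a right family that is \emph{sated}, meaning that $m_b\|F\cdot T_bF\|_U=0$ whenever $U\ne\varnothing$ and $F\in\X_U$ is orthogonal to $\I_U\vee\bigvee_{v\in U}\X_{U\setminus v}$.
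\end{proposition}

\begin{proof}
We build an increasing chain of right families $\A^\xi$, indexed by the countable ordinals, with $\A^0=\M$ and each closed in the later ones.

\emph{Successor steps.} Use Lemma~\ref{exist}(a) to extend $\A^\xi$ to a progressive family $\A$ with one more letter $s$. Extend $T$ by \eqref{action}, using the same formula for $\iota_s$ as for $\iota_g$. Define an order-preserving map $\rho\colon Q_{V\cup\{g,s\}}\to Q_{V\cup g}$ as follows. It fixes the nodes not involving $s$, it sends $(v,S\cup s)$ to $(v,S\cup g)$ for $v\in V$, and it sends every other node on the set $S\cup s$ to $S\cup g$. Let $\A^{\xi+1}$ be the graded family given by (G3). Thus
\[\A^{\xi+1}_{U\cup g}=\A_{U\cup\{g,s\}},\qquad\A^{\xi+1}_{(v,U\cup g)}=\A_{(v,U\cup\{g,s\})},\]
and nothing changes at the other nodes. This is a right family. Since $\dn q$ meets $\rho^{-1}\{q':q'<q\}$ in $\{q':q'<q\}$, the family $\A^\xi$ is closed in it.

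Let $F\in\X_U^\xi$ and let $L_v\colon G\to\X^\xi_{U\setminus v}$ be bounded maps. Put
\[\tilde F=\iota_s(b\mapsto T_b^{-1}F),\qquad\tilde L_v=\iota_s\big(b\mapsto T_b^{-1}L_v(b)\big).\]
Then $\tilde F\in\I^{\xi+1}_U$ by \eqref{action}, and $\tilde L_v\in\X^{\xi+1}_{U\setminus v}$. Moreover
\begin{equation}\label{witness}
m_b\int F\cdot T_bF\prod_vL_v(b)=\int F\tilde F\prod_v\tilde L_v.
\end{equation}

\emph{Limit steps.} For a countable limit ordinal $\lambda$, let $\B_q=\bigvee_{\xi<\lambda}\A^\xi_q$. This family is graded and each $\A^\xi$ is closed in it, but its cones may be too small. We build $\A^\lambda\supset\B$ node by node, keeping the doubled family graded. At a node $S$, take the algebra generated by $\B_S$ and the new cones. At a node $(i,S)$, adjoin $(\A^\lambda_{S\setminus i})^*$ by a relative product over $\B_{(i,S)}\vee\A^\lambda_{<(i,S)}$.

As in Lemma~\ref{exist}, this is possible provided the copies of these algebras inside $(\A^\lambda_{S\setminus i})^*$ form a graded family. In view of Lemma~\ref{power}, it is enough that the copy of $\B$ is closed in the copy of $\A^\lambda$ at the nodes $(i,S')$ with $S'\subset S$. This holds for each $\A^\xi$ by \eqref{closed}, and hence for their join. The action extends by \eqref{action}, and nothing changes at nodes that do not involve $g$.

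\emph{The union.} Now take the union over all countable ordinals. Every countable subset of it lies in a single stage. Since $G$ is countable, the union is a right family. Let $F$ be as in the statement. For each $b$, choose $L_v(b)$ bounded by $1$ with $\int F\cdot T_bF\prod_vL_v(b)\ge\|F\cdot T_bF\|_U-\varepsilon$. All these functions lie in one stage, so \eqref{witness} applies, and its right side is zero.
\end{proof}

\subsection{The distribution of a translate}\label{translate}

Let $\pi\colon G\to K$ be the Bohr compactification. Since $G$ is rigid, $K$ has countably many irreducible representations and is metrizable. The map $\pi$ sends $m$ to Haar measure. Hence the elements $(f\circ\pi)^g$ with $f\in C(K)$ generate a subalgebra $\K\cong L^\infty(K)$ of $\X_\varnothing$, on which $T$ acts ergodically by right translation.

\begin{lemma}\label{wm}
Let $T$ act on an algebra containing $\K$, extending the action on $\K$, and let $\I$ be the invariant subalgebra. If $F$ is orthogonal to $\I\vee\K$, then $m_b\|\E(H\cdot T_bF\,|\,\I)\|_2^2=0$ for every $H$.
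\end{lemma}

\begin{proof}
We may assume the algebra is countably generated. Then $T$ comes from an action on a standard probability space $X$, and $\K$ from an equivariant map $\kappa\colon X\to K$. In the relative square of $X$ over $\I$, the mean in question is the inner product of $H\otimes H$ with the projection of $F\otimes F$ onto the invariant functions. By the usual description of weak mixing, it suffices to show that on almost every ergodic component, $F$ is orthogonal to all finite dimensional invariant subspaces.

Suppose a row vector $u$ of functions on a component satisfies $T_bu=u\rho(b)$ for a unitary representation $\rho$. Then $u\rho(\kappa)^{-1}$ is invariant, hence constant. So these subspaces lie in the span of the matrix coefficients of irreducible representations, composed with $\kappa$. There are countably many such coefficients, and $F$ is orthogonal to each of them on almost every component.
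\end{proof}

We also need the standard cube construction. Let $(\A_p)_{p\in P}$ be graded and let $\beta_1,\dots,\beta_n$ be lower sets. Starting from $\A_P$, for $j=1,\dots,n$ in turn, take the relative square over the algebra generated by all existing copies of $\A_{\beta_j}$. The result is the \emph{cube}, and it contains $2^n$ copies of $\A_P$. Let $F^\square$ denote the product of the copies of $F$. Applying the Cauchy--Schwarz inequality once at each step gives
\begin{equation}\label{cs}
\Big|\int FL_1\cdots L_n\Big|^{2^n}\le\Big|\int F^\square\Big|\qquad(L_j\in\A_{\beta_j},\ |L_j|\le1).
\end{equation}
By (G2), the copies of the nodes form a graded family. A node lying in every $\beta_j$ has only one copy, and the first copy of $P$ meets each other copy inside some $\beta_j$.

In a right family, define an embedding $o\colon\X_U\to\X_U^*$ by $o(F)(b)=T_bF$. It is the identity on $\I_U$.

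\begin{proposition}\label{cond}
In a sated right family, for all $U\subset V$ and $F\in\X_U$,
\[\E\Big(o(F)\,\Big|\,\X_U\vee\M_U^*\vee\bigvee_{v\in U}\X^*_{U\setminus v}\Big)=o\Big(\E\Big(F\,\Big|\,\I_U\vee\K\vee\bigvee_{v\in U}\X_{U\setminus v}\Big)\Big).\]
\end{proposition}

\begin{proof}
Expanding matrix coefficients shows that $o(\K)\subset\K\vee\R^*$. So the right side is measurable with respect to the algebra on the left, and we may assume that $|F|\le1$ and that the right side is zero. We must prove
\begin{equation}\label{goal}
m_b\Big|\int T_bF\cdot H\cdot H_0(b)\prod_{v\in U}H_v(b)\Big|=0
\end{equation}
for $H\in\X_U$, $H_0(b)\in\M_U$ and $H_v(b)\in\X_{U\setminus v}$, all bounded by $1$.

The family $(\X_{U'})_{U'\subset U}$ is graded by (G3). Form its cube with respect to the lower sets $\dn(U\setminus v)$, and let $\I$ be the invariant subalgebra for the diagonal action. Since $H_0(b)^\square\in\I$, inequality \eqref{cs} bounds the $2^{|U|}$-th power of the absolute value in \eqref{goal} by $\|\E(H^\square\cdot T_bF^\square\,|\,\I)\|_2$. By Lemma~\ref{wm} it is enough to show that $F^\square$ is orthogonal to $\I\vee\K$.

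If $U=\varnothing$, this is our assumption. Otherwise, let $f\in\K$ with $|f|\le1$. Lemma~\ref{cut}, applied in the cube, gives
\[\|\E(F^\square f\,|\,\I)\|_2^2=m_b\int(F\cdot T_bF)^\square\, f\cdot T_bf\le m_b\|F\cdot T_bF\|_U=0.\qedhere\]
\end{proof}

\subsection{The measure on products}\label{measure}

Take a sated right family and rename its letter $g$ as $x$. Applying the same results to the opposite group gives a sated \emph{left} family, in which $G$ acts by left translation; rename its letter $g$ as $y$. Form their relative product over $\M_V$. By Lemma~\ref{exist}(a), it extends to a progressive family $\A$ on $I=V\cup\{x,y\}$.

Write $\X_U=\A_{U\cup x}$ and $\Y_U=\A_{U\cup y}$. Let $\I_U^x,\I_U^y$ be their invariant subalgebras, and $\K_x,\K_y$ their copies of $\K$. Composing the two versions of $o$ with $\iota_y$ and $\iota_x$ gives embeddings
\[o_x\colon\X_U\to\A_{(y,U\cup\{x,y\})},\qquad o_y\colon\Y_U\to\A_{(x,U\cup\{x,y\})}.\]
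Let $\C\subset\K_x\vee\K_y\cong L^\infty(K\times K)$ consist of the functions of the product of the two coordinates. Expanding matrix coefficients shows that $o_x(\K_x)=\C=o_y(\K_y)$.

We now define recursively a finite poset of \emph{small nodes}. Each has a \emph{support} $S\subset I$ and carries a subalgebra of $\A_S$. Below, $U\subset V$ and $z\in\{x,y\}$.
\begin{itemize}
\item The node $\nC$ has support $\{x,y\}$ and carries $\C$.
\item The node $\nI_U^z$ has support $U\cup z$ and carries $\I_U^z$.
\item The node $\nO_U^z$ has support $U\cup\{x,y\}$ and carries $o_z(\A_{U\cup z})$.
\item Let $v\in V$, and let $\alpha$ be a possibly empty lower set of small nodes whose supports omit $v$. The node $[v,\alpha]$ carries $\iota_v(\A_\alpha^*)$. Its support consists of $v$ and the supports of the nodes in $\alpha$.
\end{itemize}
The order is generated by the following relations:
\begin{itemize}
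\item $p\le[v,\alpha]$ for $p\in\alpha$, and $[v,\beta]\le[v,\alpha]$ for $\beta\subset\alpha$;
\item $p\le\nI_U^z$ for every small $p$ supported in $U\cup z$;
\item $\nC$, $\nI_U^z$ and $\nO_{U'}^z$ are at most $\nO_U^z$, for $U'\subset U$.
\end{itemize}
The algebras increase along this order. For the second relation, this follows by induction from the first formula in \eqref{action}.

We enlarge this poset in three ways. In each, we add a \emph{large node} $S$ for every $S\subset I$. It carries $\A_S$, and it lies above the large nodes $S'\subset S$ and the small nodes supported in $S$. We also use minimal nodes $\nK_z$ carrying $\K_z$, placed below the large nodes that contain $z$.
\begin{itemize}
\item The family $\mathfrak F_x$ consists of all small nodes, the node $\nK_x$, and the large nodes, with one modification. Each large node $U\cup y$ is also placed above $\nK_x$ and $\nC$, and carries $\Y_U\vee\K_x$.
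\item The family $\mathfrak F_y$ is defined in the same way, with $x$ and $y$ exchanged.
\item The family $\mathfrak G$ consists of the small nodes whose supports omit $x$, both nodes $\nK_x$ and $\nK_y$, and the unmodified large nodes.
\end{itemize}

\begin{proposition}\label{graded}
The families $\mathfrak F_x$, $\mathfrak F_y$ and $\mathfrak G$ are graded.
\end{proposition}

\begin{proof}
We verify (G1) for the three families together. List $\nK_x,\nK_y,\nC$ first. Then go through the supports $S$ in increasing order of the size of $U=S\cap V$, and for fixed $U$ in increasing order of the size of $S$. For each $S$, list the nodes $[v,\alpha]$, then the nodes of type $\nI$ or $\nO$, and then the large node. Call $[v,\alpha]$ \emph{exceptional} if $\alpha=\nC\cup\alpha_0$ and the supports of the nodes in $\alpha_0$ omit $x$. Among the nodes $[v,\alpha]$ with a given support, list the exceptional ones first. We argue by induction, so the part of each family listed so far is graded.

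Consider first $U=\varnothing$. The algebras $\X_\varnothing$ and $\Y_\varnothing$ are independent, and $\I_\varnothing^z$ is independent of $\K_z$ by ergodicity. Any two of $\K_x,\K_y,\C$ are independent and generate the third. These facts give (G1) for all nodes with $U=\varnothing$ except $\nO_\varnothing^x$ and $\nO_\varnothing^y$, which are covered by Case 1 below.

Let $U\ne\varnothing$, and consider a node with support $S$. Each earlier node either is a small node with support $S$, or carries a subalgebra of $\bigvee_{S'\not\supset S}\A_{S'}$. Thus (P1) gives (G1) for the large node $S$. For a small node $p$, it reduces (G1) in all three families to one statement:
\begin{itemize}
\item[$(\dagger)$] $\A_p$ is independent, over $\A_{<p}$, of the algebra generated by $\partial_S$ and the earlier small nodes with support $S$.
\end{itemize}

\emph{Case 1: $p=\nO_U^z$.} By symmetry take $z=x$. The algebra $\A_p$ lies in the cone $\A_{(y,S)}$, and the earlier small nodes with support $S$ lie in other cones or in $\partial_S$. By (P2) and Proposition~\ref{cond}, the conditional expectation in $(\dagger)$ maps $\A_p$ into
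\[\I_U^x\vee\C\vee\bigvee_{v\in U}o_x(\X_{U\setminus v})=\A_{<p}.\]

\emph{Case 2: $p=\nI_U^z$.} Again take $z=x$, so that $S=U\cup x$. All earlier small nodes with support $S$ lie below $p$. The algebra $\J=\A_{<p}$ contains each $\iota_v((\I^x_{U\setminus v})^*)$, and hence contains $\M_U$. Since $\J\subset\I_U^x$, it suffices to show that $\E(H|\I_U^x)\in\J$ for $H\in\partial_S$.

The element $o_x(H)$ lies in $\M_U\vee\bigvee_vo_x(\X_{U\setminus v})$, so (P1) gives
\[\E(H|\I_U^x)=m_bT_bH=\E(o_x(H)\,|\,\X_U)=\E(o_x(H)\,|\,\partial_S).\]
In $\mathfrak F_x$, let $\gamma$ be the lower set generated by the large node $U$ and the nodes $\nO^x_{U\setminus v}$. Let $\gamma'$ be generated by the large nodes $U$ and $(U\setminus v)\cup x$. Both consist of earlier nodes, $o_x(H)\in\A_\gamma$, and $\A_{\gamma'}=\partial_S$. Hence $\E(o_x(H)|\partial_S)\in\A_{\gamma\cap\gamma'}$. The nodes in $\gamma\cap\gamma'$ are small nodes below $p$ and large nodes contained in $U$. Their algebras lie in $\J$, as required.

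\emph{Case 3: $p=[v,\alpha]$ is not exceptional.} By (P2) we may work inside $\A^*_{S\setminus v}$. We must show that each $F\in\A_\alpha^*$ orthogonal to $\A_\alpha\vee\bigvee_{\beta\subsetneq\alpha}\A_\beta^*$ is orthogonal to
\begin{equation}\label{test}
\A_{S\setminus v}\vee\bigvee_{j\in S\setminus v}\A^*_{S\setminus\{v,j\}}\vee\bigvee_\beta\A_\beta^*.
\end{equation}
In the last join, $[v,\beta]$ runs over the earlier nodes with support $S$, so $\beta\not\supset\alpha$. The supports of the nodes in $\alpha$ cover $S\setminus v$, and $p$ is not exceptional. Therefore, in $\mathfrak F_x$, the set $\alpha$ does not lie below any of the large nodes $S\setminus\{v,j\}$. Each of the lower sets involved thus meets $\alpha$ in a proper subset, and Lemma~\ref{power} gives the claim.

\emph{Case 4: $p=[v,\nC\cup\alpha_0]$ is exceptional.} Let $F$ be as in Case 3, with $|F|\le1$. We must again show that $F$ is orthogonal to \eqref{test}. Every $\beta$ there now has the form $\nC\cup\beta_0$, where $\beta_0$ is a lower set of $\mathfrak G$ that does not contain $\alpha_0$. Apply Lemma~\ref{power} in $\mathfrak G$ to the lower set $\{\nK_x,\nK_y\}\cup\alpha_0$. It shows that we need only prove
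\[\int FH_xH_y\prod_\gamma H_\gamma=0,\]
where $\gamma$ runs over the $n$ proper lower subsets of $\alpha_0$, and the maps
\[H_x\colon G\to\K_x\vee\A_{\alpha_0},\qquad H_y\colon G\to\K_y\vee\A_{\alpha_0},\qquad H_\gamma\colon G\to\K_x\vee\K_y\vee\A_\gamma\]
are bounded by $1$.

Choose a map $F'\colon G\to\C\vee\A_{\alpha_0}$ with $|F'|\le1$ and $\|F-F'\|_2<\varepsilon$. Fix $b$, and suppress it from the notation. Let $L^\infty(\Theta)$ be the cube of $(\A_q)_{q\in\alpha_0}$ with respect to the sets $\gamma$. Since $\K_x\vee\K_y$ is independent of $\A_{\alpha_0}$, inequality \eqref{cs} gives
\[\Big|\int F'H_xH_y\prod_\gamma H_\gamma\Big|^{2^n}\le\int_\Theta\Big|\iint_{K\times K}F'^{\,\square}(\kappa\kappa',\theta)H_x^\square(\kappa,\theta)H_y^\square(\kappa',\theta)\,d\kappa\,d\kappa'\Big|\,d\theta.\]

We estimate the inner integral by Gowers's quasirandomness argument \cite{Gowers}. It is at most the largest operator norm of a Fourier coefficient of $F'^{\,\square}(\cdot,\theta)$. By Parseval's identity, the coefficient at a representation of dimension $d$ has norm at most $d^{-1/2}$. Let $\mathcal F_D$ consist of the real and imaginary parts of the matrix coefficients of the irreducible representations of dimension at most $D$. By rigidity this set is finite. The right side above is at most
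\[D^{-1/2}+\sum_{f\in\mathcal F_D}\int_\Theta\Big|\int_KF'^{\,\square}(\kappa,\theta)f(\kappa)\,d\kappa\Big|\,d\theta.\]

Each summand equals $\int F'^{\,\square}f\sigma$ for some $\sigma\colon\Theta\to\{\pm1\}$. Now $L^\infty(K\times\Theta)$ is the cube of $\nC\cup\alpha_0$ with respect to the sets $\nC\cup\gamma$. Lemma~\ref{cut} in this cube bounds the summand by
\[\sup\Big\{\Big|\int F'fL_0\prod_\gamma L_\gamma\Big|:L_0\in\A_{\alpha_0},\ L_\gamma\in\C\vee\A_\gamma,\ |L_0|\le1,\ |L_\gamma|\le1\Big\}.\]
Choose nearly optimal $L_0(b)$ and $L_\gamma(b)$ for each $b$, with the sign making the integral non-negative. The product $fL_0\prod_\gamma L_\gamma$ is then orthogonal to $F$, because $f\in\C$ is a constant map and $\alpha_0$ and $\nC\cup\gamma$ are proper subsets of $\alpha$. So the mean of the supremum over $b$ is at most $\varepsilon$. By Jensen's inequality,
\[\Big|\int FH_xH_y\prod_\gamma H_\gamma\Big|\le\varepsilon+\big(D^{-1/2}+|\mathcal F_D|\,\varepsilon\big)^{1/2^n}.\]
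Let $\varepsilon\to0$ and then $D\to\infty$.
\end{proof}

\subsection{The support of the measure}

The following is a form of the infinitary removal lemma of Tao \cite{Tao}; see also \cite{Austin}. The proof by density points follows Elek and Szegedy \cite{ES}.

\begin{lemma}\label{removal}
Let $(\A_p)_{p\in P}$ be graded, and let $\varphi_p\colon\A_p\to\D$ be embeddings such that $\varphi_p$ extends $\varphi_q$ whenever $q\le p$. If $F_p\in\A_p$ are non-negative and $\int\prod_p\varphi_p(F_p)>0$, then $\int\prod_pF_p>0$.
\end{lemma}

\begin{proof}
Each element of $\A_{<p}$ lies in a join of countably generated subalgebras of the $\A_q$ with $q<p$. A countable closure argument therefore gives a closed subfamily of countably generated algebras containing the $F_p$. So we may assume that $\A_p$ is generated by one random variable $Y_p$.

Adjoin independent uniform variables $\zeta_p$. Let $\xi_p$ be the value at $Y_p$ of its conditional distribution function given $(Y_q)_{q<p}$, with $\zeta_p$ used to spread atoms uniformly. By (G1), the $\xi_p$ are independent and uniform on $[0,1]$. Also, $Y_p$ is a Borel function of $\xi_p$ and $(Y_q)_{q<p}$. Hence $F_p=f_p((\xi_q)_{q\le p})$ for some Borel function $f_p\ge0$.

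Apply the same formulas to the variables $\varphi_p(Y_p)$ to obtain variables $\xi_p'$. Since $\varphi_p$ is an embedding, for each $p$ the vector $(\xi'_q)_{q\le p}$ is uniform on $[0,1]^{\dn p}$, and $\varphi_p(F_p)=f_p((\xi'_q)_{q\le p})$. By the hypothesis and the Lebesgue density theorem, there is a point of $(0,1)^P$ whose projection to $[0,1]^{\dn p}$ is a density point of $\{f_p>0\}$ for every $p$. In a small cube around that point, each of these conditions holds on a proportion greater than $1-1/|P|$. They therefore hold together on a set of positive measure.
\end{proof}

\subsection{Proof of Theorem~\ref{split}}

Both $\X_V$ and $\Y_V$ contain a copy of $\M_{V\cup g}$. Let $\D$ be their relative product over it. We define compatible embeddings into $\D$ on a lower set of $\mathfrak F_x$.

Call a small node an \emph{$x$-node} if it is $\nC$, $\nI^x_U$ or $\nO_U^x$, or if it is $[v,\alpha]$ with $\alpha\subset\dn q$ for an $x$-node $q$ whose support omits $v$. The $x$-nodes form a lower set that includes all small nodes whose supports omit $y$. For an $x$-node $p$ with support $S$, define $\varphi_p\colon\A_p\to\X_{S\cap V}$ recursively.
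\begin{itemize}
\item At $\nI_U^x$ use the inclusion.
\item At $\nC$ and $\nO^x_U$ use $o_x^{-1}$.
\item At $[v,\alpha]$ put $\varphi_p(\iota_vF)=\iota_v(b\mapsto\varphi_q(F(b)))$.
\end{itemize}
The last definition does not depend on $q$, because the restriction of $\varphi_q$ to $\A_\alpha$ is determined by the embeddings at the nodes of $\alpha$. These maps are compatible with the order, since $o_x$ is the identity on $\I_U^x$. At nodes whose supports omit $y$ they are inclusions.

Define $y$-nodes and their embeddings into $\Y_V$ symmetrically. A node of both kinds is either $\nC$, or $[v,\alpha]$ with $\alpha$ consisting of nodes of both kinds. At $\nC$, both embeddings identify $\C$ in the same way with $\K\subset\M_{\{g\}}$. By induction, at every node of both kinds the two embeddings take values in $\M_{V\cup g}$ and agree.

Finally, use inclusions at $\nK_x$ and at the large nodes contained in $V\cup x$. If $G$ is minimally almost periodic then $\K_x=\C=\R$, and we also use inclusions at the large nodes contained in $V\cup y$. This defines compatible embeddings on a lower set of $\mathfrak F_x$, which is graded by Proposition~\ref{graded}.

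It remains to locate the factors of $[\bE']$. Given a bounded function $F$ on $G^{U\cup g}$, put $\tilde F(u,a,b)=F(u,ab)$. Let $w$ be a word on $U\cup\{x,y\}$ in which $y$ precedes $x$. Let $\bar w$ be obtained from $w$ by deleting $y$ and renaming $x$ as $g$. We claim that there is an $x$-node $p(w)$, supported in $U\cup\{x,y\}$, such that for every $F$,
\[\tilde F^w\in\A_{p(w)}\qquad\text{and}\qquad\varphi_{p(w)}(\tilde F^w)=F^{\bar w}.\]
If $w$ begins with $y$, then $\tilde F^w=\iota_y(b\mapsto T_bF^{\bar w})=o_x(F^{\bar w})$, and we take $p(w)=\nO_U^x$. Otherwise $w=vw'$ with $v\in V$. We then take $p(w)=[v,\dn p(w')]$ and apply the claim for $w'$ to each function $F(b,\cdot)$. The symmetric claim holds when $x$ precedes $y$.

The remaining non-constant factors of $[\bE']$ lie in $\X_V$ or, in the minimally almost periodic case, in $\Y_V$. Thus every factor lies at one of our nodes, and its image in $\D$ is a factor of $[\bE]$. The product of these images is at least $[\bE]$, which has positive integral. Lemma~\ref{removal} gives $\int[\bE']>0$, so $\bE'$ is feasible. \qed

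\begin{thebibliography}{99}\small
\bibitem{AJS} E.~Ackelsberg, A.~Jamneshan, O.~Shalom, Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups, arXiv:2611.09333.
\bibitem{Austin} T.~Austin, Non-conventional ergodic averages for several commuting actions of an amenable group, \emph{J. Anal. Math.} 130 (2016).
\bibitem{BCRZ} V.~Bergelson, C.~Christopherson, D.~Robertson, P.~Zorin-Kranich, Finite products sets and minimally almost periodic groups, \emph{J. Funct. Anal.} 270 (2016).
\bibitem{BF} V.~Bergelson, H.~Furstenberg, WM groups and Ramsey theory, \emph{Topology Appl.} 156 (2009).
\bibitem{CM} D.~Charamaras, A.~Mountakis, Finding product sets in some classes of amenable groups, arXiv:2402.07779.
\bibitem{ES} G.~Elek, B.~Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012).
\bibitem{Gowers} W.~T.~Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008).
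\bibitem{Gri} R.~I.~Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984).
\bibitem{HKR} F.~Hern\'andez, I.~Kousek, T.~Radi\'c, On density analogs of Hindman's finite sums theorem, preprint (2025).
\bibitem{Host} B.~Host, Ergodic seminorms for commuting transformations and applications, \emph{Studia Math.} 195 (2009).
\bibitem{JM} K.~Juschenko, N.~Monod, Cantor systems, piecewise translations and simple amenable groups, \emph{Ann. of Math.} 178 (2013).
\bibitem{KMRR1} B.~Kra, J.~Moreira, F.~K.~Richter, D.~Robertson, Infinite sumsets in sets with positive density, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{KMRR2} B.~Kra, J.~Moreira, F.~K.~Richter, D.~Robertson, A proof of Erd\H{o}s's $B+B+t$ conjecture, \emph{Commun. Amer. Math. Soc.} 4 (2024).
\bibitem{survey} B.~Kra, J.~Moreira, F.~K.~Richter, D.~Robertson, Problems on infinite sumset configurations in the integers and beyond, arXiv:2311.06197.
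\bibitem{KMRR3} B.~Kra, J.~Moreira, F.~K.~Richter, D.~Robertson, The density finite sums theorem, arXiv:2504.06424.
\bibitem{LS} S.~Li, Y.~Su, Solutions to several problems on infinite sumset configurations, arXiv:2610.39637.
\bibitem{MRR} J.~Moreira, F.~K.~Richter, D.~Robertson, A proof of a sumset conjecture of Erd\H{o}s, \emph{Ann. of Math.} 189 (2019).
\bibitem{Tao} T.~Tao, A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma, \emph{J. Anal. Math.} 103 (2007).
\bibitem{Tits} J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).
\end{thebibliography}

\end{document}
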